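\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\newtheorem{qn}[thm]{Question}

\title[A short proof for $SB$-labelings]{A short proof that $SB$-lattices have each interval homotopy equivalent to a sphere or a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hersh and M\'esz\'aros proved that a local condition on an edge labeling of a finite lattice makes it an $SB$-labeling, and so forces every open interval to be homotopy equivalent to a sphere or a ball. We give a short, self-contained proof of both assertions. It rests on one lemma, proved by one induction, and it needs neither moves between maximal chains nor the Crosscut Theorem.
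\end{abstract}

\maketitle

\section{Introduction}

The theory of $SB$-labelings began with a question of Bj\"orner and Greene, recorded in \cite{HM}, which we paraphrase.

\begin{qn}
The M\"obius functions of many familiar posets take no values other than $0$ and $\pm 1$. What common mechanism is responsible?
\end{qn}

Hersh and M\'esz\'aros \cite{HM} found one such mechanism. Label the cover relations of a finite lattice. Suppose that whenever distinct elements $a$ and $b$ cover $u$, the labels on $u\prec a$ and $u\prec b$ differ, and every saturated chain from $u$ to $a\vee b$ uses exactly these two labels. They proved that the analogous statement then holds for any number of elements covering $u$, and they deduced that each open interval is homotopy equivalent to a sphere or a ball. The purpose of this paper is to give a simpler proof of these results in full, including the determination of which intervals are spheres and of their dimensions.

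Most of the work in \cite{HM} lies in passing from two covers to many, which is done in three stages. Any two maximal chains of an interval are first connected by a series of ``basic moves''. These moves are then shown to preserve the set of labels. Finally, within an induction on the number of atoms, a subposet is enlarged repeatedly until it has a unique maximal element, and this element is an upper bound for the given atoms that can be reached using only their labels. We keep the idea of such an upper bound, but we do not need to construct it. Given a set $S$ of labels, simply walk upward from $u$ along edges with labels in $S$, in any manner, until this is no longer possible. Lemma~\ref{key} says that a saturated chain starting at $u$ has all of its labels in $S$ exactly when it stays weakly below the end of the walk. This replaces all three stages.

The other ideas that we use are classical. The induction in Lemma~\ref{key} follows the pattern of Huet's proof \cite{Huet} of Newman's diamond lemma \cite{Newman}. For the topology we delete one element at a time in the manner of Stong \cite{Stong} (see also \cite{BM}); this is an elementary instance of the standard retraction of a lattice onto its joins of atoms (cf.~\cite[Section~10]{Bj}). The closest relative of our Theorem~\ref{join} that we know outside \cite{HM} is due to Felsner and Knauer \cite[Section~2]{FK}. They treat labelings in which any two edges leading up from an element have distinct labels and close up to a square with equal labels on opposite sides, and they show that joins correspond to taking maxima of label multiplicities. In our setting the multiplicities may vary from chain to chain.

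Distributive lattices, the weak order of a finite Coxeter group and the Tamari lattice were given $SB$-labelings in \cite{HM}. M\"uhle \cite{Muhle} added the join-distributive lattices, and Lacina \cite{Lacina} the $s$-weak order and the $s$-Tamari lattice. McConville \cite{McC} studied the lattices in which distinct sets of atoms of any interval have distinct joins. These later papers quote the theorems of \cite{HM}, and we are not aware of a previous proof other than the original one.

Section~\ref{background} fixes terminology. Section~\ref{labelings} states the two definitions and the two theorems of Hersh and M\'esz\'aros, and carries out the topological step. Section~\ref{equivalence} contains the lemma and the passage from two covers to many. Section~\ref{applications} records two consequences.

\section{Background}\label{background}

Let $L$ be a finite lattice. We write $u\prec a$ when $a$ covers $u$, and call such a pair an {\bf edge}. The {\bf atoms} of a closed interval $[u,v]$ are its elements that cover $u$. The join of a set $B$ of atoms is written $\bigvee B$, with $\bigvee\emptyset=u$. A {\bf saturated chain} from $u$ to $x$ is a sequence $u=u_0\prec u_1\prec\cdots\prec u_k=x$ with $k\ge 0$. One exists whenever $u\le x$.

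An {\bf edge labeling} $\lambda$ assigns a label $\lambda(u,a)$ to each edge $u\prec a$. For a saturated chain $C$, we let $\lambda(C)$ be the set of labels on its edges, with multiplicities ignored.

The {\bf order complex} $\Delta(P)$ of a finite poset $P$ is the simplicial complex whose faces are the chains of $P$. We write $\Delta(u,v)$ for the order complex of the open interval $(u,v)$, and we regard the complex with no vertices as the sphere $S^{-1}$. If $P$ is the poset of nonempty faces of a simplicial complex, then $\Delta(P)$ is the barycentric subdivision of that complex.

\section{$SB$-labelings and the homotopy type of intervals}\label{labelings}

We begin with the global and the local definition, which are Definitions 3.2 and 3.4 of \cite{HM}.

\begin{defn}\label{global}
An edge labeling $\lambda$ of $L$ is an {\bf $SB$-labeling} if the following hold in every closed interval $[u,v]$.
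\begin{enumerate}
\item Distinct atoms $a$ have distinct labels $\lambda(u,a)$.
\item If $B$ is a set of atoms and $C$ is a saturated chain from $u$ to $\bigvee B$, then $\lambda(C)=\{\lambda(u,a): a\in B\}$.
\end{enumerate}
An {\bf $SB$-lattice} is a lattice that has such a labeling.
\end{defn}

\begin{defn}\label{local}
An edge labeling $\lambda$ of $L$ satisfies the {\bf index 2 formulation} if the following hold whenever distinct elements $a$ and $b$ cover an element $u$.
\begin{enumerate}[(i)]
\item $\lambda(u,a)\ne\lambda(u,b)$.
\item If $C$ is a saturated chain from $u$ to $a\vee b$, then $\lambda(C)=\{\lambda(u,a),\lambda(u,b)\}$.
\end{enumerate}
\end{defn}

The two inclusions in (ii) are listed as separate conditions in \cite{HM}. Observe that (ii) holds trivially when $a=b$, so we may use it without assuming that $a$ and $b$ are distinct.

\begin{thm}[{\cite[Theorem 3.5]{HM}}]\label{equivalent}
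Definitions~\ref{global} and~\ref{local} describe the same edge labelings of $L$.
\end{thm}

\begin{proof}
Conditions (1) and (i) say the same thing, and (ii) is the case $|B|=2$ of (2). That (ii) implies (2) is Theorem~\ref{join} below, applied to the one-edge chains $u\prec a$ for $a\in B$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.7]{HM}}]\label{sphere-ball}
Let $u<v$ in a finite $SB$-lattice, and let $d$ be the number of atoms of $[u,v]$. If $v$ is a join of atoms of $[u,v]$, then $\Delta(u,v)$ is homotopy equivalent to the sphere $S^{d-2}$. Otherwise it is homotopy equivalent to a ball, and hence not to any sphere.
\end{thm}

\begin{proof}
Let $A$ be the set of atoms of $[u,v]$, and let $Q$ be the set of elements of $(u,v)$ that are joins of atoms. By (1) and (2), a set $B\subseteq A$ is determined by $\bigvee B$. Hence $\bigvee B\le\bigvee B'$, which says that $\bigvee(B\cup B')=\bigvee B'$, holds exactly when $B\subseteq B'$. So $Q$ is isomorphic to the poset of nonempty subsets of $A$, with $A$ itself omitted if $\bigvee A=v$. Thus $\Delta(Q)$ subdivides the boundary of a $(d-1)$-simplex if $v$ is a join of atoms, and the whole simplex otherwise.

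Now delete the other elements of $(u,v)$ one at a time, always choosing a minimal one $x$ among those that remain outside $Q$. Let $x'\in Q$ be the join of the atoms below $x$, so that $x'<x$. Every remaining element below $x$ is in $Q$, and is therefore at most $x'$. Hence every remaining chain that contains $x$ is still a chain when $x'$ is added. Sliding the vertex $x$ along the segment to $x'$, and extending linearly, is then a deformation retraction onto the order complex with $x$ deleted. So $\Delta(u,v)$ deformation retracts onto $\Delta(Q)$.
\end{proof}

\begin{rk}
As in \cite{HM}, both theorems extend to locally finite lattices. Indeed, a labeling satisfies either definition exactly when its restriction to every closed interval does, and each closed interval is a finite lattice.
\end{rk}

\section{The index 2 formulation gives an $SB$-labeling}\label{equivalence}

Throughout this section, $\lambda$ is an edge labeling of a finite lattice that satisfies condition (ii) of Definition~\ref{local}. We use nothing else from Section~\ref{labelings}.

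\begin{defn}
Let $S$ be a set of labels. An {\bf $S$-chain} is a saturated chain $C$ with $\lambda(C)\subseteq S$. An element $m$ is {\bf $S$-terminal} if no edge $m\prec y$ has its label in $S$.
\end{defn}

\begin{ex}
Label each edge $w\prec sw$ in the left weak order of a finite Coxeter group by the simple reflection $s$. The $S$-terminal elements are the longest elements of the cosets $W_Sw$, where $W_S$ is the subgroup generated by $S$. For $u$ the identity, the next lemma becomes the familiar fact that a reduced word for $x$ uses only letters of $S$ exactly when $x$ is weakly below the longest element of $W_S$.
\end{ex}

\begin{lem}\label{key}
Suppose that there is an $S$-chain from $u$ to an $S$-terminal element $m$. Then a saturated chain $C$ from $u$ to $x$ is an $S$-chain if and only if $x\le m$.
\end{lem}

\begin{proof}
Fix $S$ and $m$, and use downward induction on $u$. If $x=u$ then both conditions hold, and if $x>u=m$ then both fail. Otherwise, let $u\prec a$ be the first edge of $C$, and let $u\prec b$ be the first edge of an $S$-chain from $u$ to $m$ (see Figure~\ref{picture}). The rest of that $S$-chain leads from $b$ to $m$, so the lemma holds for $b$. Choose a saturated chain $D$ from $b$ to $a\vee b$. Then
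\[
\lambda(u,a)\in S
\iff D \text{ is an $S$-chain}
\iff a\vee b\le m
\iff a\le m .
\]
The first equivalence holds because $\lambda(u,b)\in S$ and, by (ii), $\{\lambda(u,b)\}\cup\lambda(D)=\{\lambda(u,a),\lambda(u,b)\}$. The second is the lemma for $b$, and the third holds because $b\le m$.

If these four statements are false, then $C$ is not an $S$-chain and $x\not\le m$, as required. If they are true, choose saturated chains $E$ from $a$ to $a\vee b$ and $F$ from $a\vee b$ to $m$. Then $E$ is an $S$-chain by (ii), and $F$ is an $S$-chain by the lemma for $b$, applied to $D$ followed by $F$. So there is an $S$-chain from $a$ to $m$, and the lemma holds for $a$. Since $\lambda(u,a)\in S$, applying it to the part of $C$ from $a$ to $x$ finishes the proof.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\node (u) at (0,0) {$u$};
\node (a) at (-1.1,1) {$a$};
\node (b) at (1.1,1) {$b$};
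\node (j) at (0,2.4) {$a\vee b$};
\node (m) at (1.3,3.7) {$m$};
\node (x) at (-2.2,3.2) {$x$};
\draw (u) -- (a);
\draw (u) -- (b);
\draw[dashed] (a) -- node[below right] {$E$} (j);
\draw[dashed] (b) -- node[below left] {$D$} (j);
\draw[dashed] (j) -- node[above left] {$F$} (m);
\draw[dashed] (a) -- node[left] {$C$} (x);
\draw[dashed] (b) to[bend right=35] node[right] {$S$-chain} (m);
\end{tikzpicture}
\caption{The induction step in the case $a\le m$. Solid lines are edges and dashed lines are saturated chains. We allow $a=b$.}
\label{picture}
\end{figure}

\begin{thm}\label{join}
For $1\le i\le r$, let $C_i$ be a saturated chain from $u$ to $x_i$. Then every saturated chain $C$ from $u$ to $x_1\vee\cdots\vee x_r$ satisfies
\[
\lambda(C)=\lambda(C_1)\cup\cdots\cup\lambda(C_r).
\]
\end{thm}

\begin{proof}
Let $S$ be any set of labels. Walk upward from $u$ along edges with labels in $S$ until an $S$-terminal element $m$ is reached. By Lemma~\ref{key},
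\begin{align*}
\lambda(C)\subseteq S
&\iff x_1\vee\cdots\vee x_r\le m\\
&\iff x_i\le m \text{ for all } i
\iff \lambda(C_1)\cup\cdots\cup\lambda(C_r)\subseteq S .
\end{align*}
Since $S$ was arbitrary, the two sets of labels are equal.
\end{proof}

This completes the proofs of Theorems~\ref{equivalent} and~\ref{sphere-ball}.

\section{Applications}\label{applications}

By Philip Hall's theorem, the M\"obius function $\mu(u,v)$ is the reduced Euler characteristic of $\Delta(u,v)$ for $u<v$. Theorem~\ref{sphere-ball} therefore gives the answer of \cite{HM} to the opening question.

\begin{cor}
Let $u<v$ in an $SB$-lattice, and let $[u,v]$ have $d$ atoms. Then $\mu(u,v)=(-1)^d$ if $v$ is a join of atoms of $[u,v]$, and $\mu(u,v)=0$ otherwise.
\end{cor}

The elements $x_i$ in Theorem~\ref{join} need not cover $u$, so that theorem says somewhat more than was needed. For $u\le x$, let $\Lambda(u,x)$ be the set of all labels on edges of $[u,x]$.

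\begin{cor}\label{support}
For an $SB$-labeling, every saturated chain from $u$ to $x$ has label set $\Lambda(u,x)$, and
\[
\Lambda(u,x\vee y)=\Lambda(u,x)\cup\Lambda(u,y)\qquad\text{for all } x,y\ge u .
\]
\end{cor}

\begin{proof}
By the case $r=1$ of Theorem~\ref{join}, all saturated chains from $u$ to $x$ have the same label set. This set is $\Lambda(u,x)$, because every edge of $[u,x]$ lies on one of them. The formula is then the case $r=2$.
\end{proof}

The first assertion of Corollary~\ref{support} is Lemma 4.9 of \cite{HM}. There it is a step toward Theorem~\ref{equivalent}, while here it comes as a by-product.

\end{document}
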